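\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ms}{\mathbb{M}^{3\times 3}_{\rm sym}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\KL}{\mathcal{KL}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Om}{\Omega}
\newcommand{\weakc}{\rightharpoonup}

\begin{document}

\title[Thin films on a brittle bonding layer]{The reduced model for a linearly elastic thin film on a brittle bonding layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Fracture mechanics, Delamination, Generalized functions of bounded deformation, $\Gamma$-convergence}

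\begin{abstract}
We determine the $\Gamma$-limit, for vanishing thickness, of a brittle linearly elastic film attached to a rigid substrate by a soft brittle layer. The elasticity tensors are arbitrary, and no restriction is placed on the cracks or on the size of the displacements. The limit couples a Kirchhoff--Love plate with transverse cracks to an interface energy given by a cell formula. For an isotropic layer with nonnegative Lam\'e coefficients, this energy is the minimum of a quadratic spring energy and the toughness, which proves a conjecture of Babadjian and Henao. For anisotropic layers it can be strictly smaller.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent
A stiff coating glued to a substrate can relieve a mismatch of deformation by breaking across its thickness, by shearing the adhesive, or by coming off. Building on \cite{XH} and on the variational theory of fracture \cite{FM}, the papers \cite{LBBMM,LBBBHM} describe the competition between these mechanisms by the energy
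\begin{equation}\label{eq:model}
E(\bar u,\Gamma,\Delta)=\int_{\omega\setminus\Gamma}W_f^0(e(\bar u))\dd x'+\kappa_f\HH^1(\Gamma)
+\frac{\mu_b}{2}\int_{\omega\setminus\Delta}|\bar u-w|^2\dd x'+\kappa_b|\Delta|.
\end{equation}
Here $\omega\subset\R^2$ is the cross section of the film, $\bar u$ is its in-plane displacement, $w$ is that of the substrate, and $W^0_f$ is the plane stress energy density. The unknown sets $\Gamma$ and $\Delta$ are the transverse cracks and the delaminated region, with toughnesses $\kappa_f$ and $\kappa_b$. The third term is that of an elastic (Winkler) foundation. Once $\Delta$ is optimized, the last two terms become the integral of $\min\{\frac{\mu_b}{2}|\bar u-w|^2,\kappa_b\}$.

This paper derives \eqref{eq:model} from three-dimensional linearized elasticity. The film and a bonding layer both have thickness $\eps$, the layer has stiffness of order $\eps^2$ and toughness of order $\eps$, and cracks may appear anywhere in either of them.

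Several parts of this problem have been solved. Scalar displacements are treated in \cite{LBBBHM}. For vector-valued displacements without cracks, the foundation term is obtained in \cite{LBB}. Babadjian and Henao \cite[Theorem 5.1]{BH} computed the $\Gamma$-limit of a brittle film with no bonding layer, under a uniform $L^\infty$ bound on the displacements. Almi and Tasso \cite{AT} removed that bound, again for the film alone; see also \cite{GG} for beams. Interface laws have also been derived from thin layers described by a damage variable rather than by free cracks \cite{MRT,BDRT}. For the complete system, \cite[Section 6]{BH} proposes a limit functional, proves the upper bound under the $L^\infty$ constraint, and states the lower bound as Conjecture 6.1. The partial results given there contain a factor $1/8$ in the surface energy, and need an additional bound on the gradient of the deflection for the bulk energy. To our knowledge, the conjecture has remained open.

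Our main result, Theorem \ref{thm:main}, identifies the $\Gamma$-limit of the complete system, with compactness and convergence of minima. It requires no $L^\infty$ bound and holds for arbitrary positive definite elasticity tensors in both materials. The bonding layer contributes
$$\int_{\{u_3=0\}}g(\bar u-w)\dd x'+\kappa_b|\{u_3\neq0\}|,$$
where $u_3$ is the rescaled deflection and $g$ is the least Griffith energy per unit area of a sheared slab. For an isotropic layer with Lam\'e coefficients $\lambda_b\ge0$ and $\mu_b>0$, we prove in Theorem \ref{thm:iso} that
\begin{equation}\label{eq:law}
g(p)=\min\Big\{\frac{\mu_b}{2}|p|^2,\ \kappa_b\Big\}.
\end{equation}
The conjecture follows, and so does the justification of \eqref{eq:model} (Corollary \ref{cor:conj}). For a general layer, $g$ is exactly quadratic for small $|p|$ and equal to $\kappa_b$ for large $|p|$ (Proposition \ref{prop:general}). In between, arrays of vertical cracks can do better than both the intact and the delaminated state (Example \ref{ex:aniso}), so a cell formula is needed in general. One point is left undecided. For isotropic layers with $-\frac23\mu_b<\lambda_b<0$ we obtain the $\Gamma$-limit, but we do not know whether \eqref{eq:law} holds at intermediate values of $|p|$.

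The main difficulty is that, at the scale of the thickness, the film can translate vertically by an amount which is invisible in the limit and over which there is no compactness. A layer with inclined cracks may profit from this translation. We therefore bound the energy of the slab for every displacement $\xi\in\R^3$ of its upper face. The idea of slicing the layer along oblique lines comes from \cite[Section 6]{BH}, where four fixed directions are used. We use instead two orthogonal directions $n_1,n_2$ which \emph{depend on $\xi$} and form an angle $\pi/4$ with it, and we give them the weights $(n_i\cdot e_3)^2$. With this choice, the bulk and the surface estimates are sharp at the same time. Laws of the form \eqref{eq:law} were previously obtained for planar slabs under uniaxial tension, see \cite{FS}. To pass from the slab to the film, we combine the compactness theorem of Chambolle and Crismale \cite{CC} with an averaging over cells in the spirit of the unfolding method \cite{CDG}. No approximate delamination set has to be defined.

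\bigskip

Section \ref{sec:2} collects the results we quote, and Section \ref{sec:3} sets up the model. The slab is studied in Section \ref{sec:4} and the film in Section \ref{sec:5}. Section \ref{sec:6} contains the statement and the proof of the main theorem.

\section{Notation and preliminaries}\label{sec:2}

\noindent
We write $\xi=(\xi',\xi_3)$ for vectors of $\R^3$, $e_3=(0,0,1)$, and $a\odot b=\frac12(a\otimes b+b\otimes a)$. The space $\Ms$ of symmetric matrices carries the Frobenius product $M:N$ and norm $|M|$. The Lebesgue measure of a set $B$, in $\R^2$ or $\R^3$, is $|B|$. If $A$ has finite perimeter in an open set, $\partial^*A$ is its reduced boundary in that open set.

\subsection{Generalized functions of bounded deformation}

Let $U\subset\R^d$ be open and bounded. We use Dal Maso's space $GSBD(U)$ \cite{DM}. Each $v\in GSBD(U)$ has an approximate symmetric gradient $e(v)$ and a countably $\HH^{d-1}$-rectifiable jump set $J_v$ with unit normal $\nu_v$, and it has traces on both sides of Lipschitz hypersurfaces. The vector space $GSBD^2(U)$ is defined by the conditions $e(v)\in L^2$ and $\HH^{d-1}(J_v)<\infty$. It contains the $SBD$ functions which satisfy these conditions. We need the following properties of $v\in GSBD^2(U)$.

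\begin{enumerate}[(P1)]
\item Let $n$ be a unit vector. For almost every line parallel to $n$, the slice $s\mapsto v(y+sn)\cdot n$ is in $SBV_{\rm loc}$, its approximate derivative is $e(v)n\cdot n$, and it can jump only where the line meets $J_v$ \cite[Theorems 8.1 and 9.1]{DM}. By the area formula, the orthogonal projection of $J_v$ onto $n^\perp$ has measure at most $\int_{J_v}|\nu_v\cdot n|\dd\HH^{d-1}$.
\item The class $GSBD^2$ is preserved by $v\mapsto L^Tv(L\,\cdot)$ for invertible matrices $L$, and by gluing along finitely many Lipschitz hypersurfaces. Up to a negligible set, the gluing creates jumps only where the two traces differ. These facts follow from the definition by slices and the existence of traces.
\item The function $v$ is approximately differentiable almost everywhere \cite{CCS}. Consequently it coincides with a $C^1$ function outside a set of arbitrarily small measure \cite[Theorem 3.1.16]{Fe}.
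\end{enumerate}

\begin{theorem}[{\cite[Theorem 1.1]{CC}}]\label{thm:CC}
Let $(v_k)\subset GSBD^2(U)$ be such that $\|e(v_k)\|_{L^2(U)}+\HH^{d-1}(J_{v_k})$ is bounded. Along a subsequence, the set $A:=\{x\in U:|v_k(x)|\to\infty\}$ has finite perimeter, and there is $v\in GSBD^2(U)$, with $v=0$ in $A$, such that $v_k\to v$ a.e.\ in $U\setminus A$, $e(v_k)\weakc e(v)$ weakly in $L^2(U\setminus A)$, and
\begin{equation}\label{eq:CC}
\HH^{d-1}(J_v\cup\partial^*A)\le\liminf_{k\to\infty}\HH^{d-1}(J_{v_k}).
\end{equation}
\end{theorem}

Since $A$ and $v$ are determined by the pointwise limit, further applications of the theorem show that \eqref{eq:CC} also holds in every open subset of $U$, and after a change of variables as in (P2).

\subsection{General conventions}

Greek indices $\alpha,\beta$ range over $\{1,2\}$ and are summed when repeated. The letter $C$ stands for positive constants which may change from line to line. Subsequences are not relabeled. Statements of \cite{AT,BH} are numbered as in the arXiv preprints.

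\section{Description of the problem}\label{sec:3}

\subsection{In the original configuration}

Let $\omega\subset\R^2$ be a bounded connected open set with Lipschitz boundary, and let $0<\eps\le1$. The film, the bonding layer and the substrate occupy
$$\Om_f^\eps:=\omega\times(0,\eps),\qquad \Om_b^\eps:=\omega\times[-\eps,0],\qquad \Om_s^\eps:=\omega\times(-2\eps,-\eps).$$
Thus cracks on the two interfaces are charged to the layer. We fix $\kappa_f,\kappa_b>0$, two positive definite quadratic forms $W_f,W_b$ on $\Ms$, and $w\in H^1(\omega;\R^2)$. A displacement $v$, equal to $(w(x'),0)$ in $\Om_s^\eps$, has energy
$$\int_{\Om_f^\eps}W_f(e(v))\dd x+\kappa_f\HH^2(J_v\cap\Om_f^\eps)
+\eps^2\int_{\Om_b^\eps}W_b(e(v))\dd x+\eps\kappa_b\HH^2(J_v\cap\Om_b^\eps).$$
The model of \cite{BH} corresponds to $w=0$ and to the isotropic densities
\begin{equation}\label{eq:iso}
W_f(M)=\frac{\lambda_f}{2}({\rm tr}\,M)^2+\mu_f|M|^2,\qquad W_b(M)=\frac{\lambda_b}{2}({\rm tr}\,M)^2+\mu_b|M|^2 .
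\end{equation}

\subsection{In the rescaled configuration}

Let $\Om_f,\Om_b,\Om_s$ be the above sets for $\eps=1$, and $\Om:=\omega\times(-2,1)$. We set $u(x):=(v',\eps v_3)(x',\eps x_3)$ and divide the energy by $\eps$. The admissible class becomes
$$\A:=\{u\in GSBD^2(\Om): u=(w,0)\text{ a.e.\ in }\Om_s\}.$$
Define the scaled strain $e^\eps(u)\in\Ms$ by
$$e^\eps_{\alpha\beta}(u):=e_{\alpha\beta}(u),\qquad e^\eps_{\alpha3}(u):=\eps^{-1}e_{\alpha3}(u),\qquad e^\eps_{33}(u):=\eps^{-2}e_{33}(u),$$
and, for Borel sets $B\subset\Om$,
\begin{align*}
E^f_\eps(u)&:=\int_{\Om_f}W_f(e^\eps(u))\dd x+\kappa_f\int_{J_u\cap\Om_f}\big|\big(\nu_u',\eps^{-1}(\nu_u)_3\big)\big|\dd\HH^2,\\
E^b_\eps(u,B)&:=\eps^2\int_{B}W_b(e^\eps(u))\dd x+\kappa_b\int_{J_u\cap B}\big|\big(\eps\nu_u',(\nu_u)_3\big)\big|\dd\HH^2.
\end{align*}
The total energy of $u\in\A$ is
$$\E_\eps(u):=E^f_\eps(u)+E^b_\eps(u,\Om_b).$$
Adding an $H^1$ function does not change the jump set, up to an $\HH^2$-negligible set. Hence Minkowski's inequality gives
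\begin{equation}\label{eq:mink}
E^b_\eps(u+z,B)^{1/2}\le E^b_\eps(u,B)^{1/2}+C\|\eps\, e^\eps(z)\|_{L^2(B)}
\end{equation}
whenever $z$ is of class $H^1$ in a neighborhood of $B$, with $C$ depending only on $W_b$.

\section{Debonding and delamination of a slab}\label{sec:4}

\subsection{The cell formula}

For $R\ge1$ let $Y_R:=(0,R)^2$ and $C_R:=Y_R\times(-2,1)$. We divide this cell into
$$S_R:=Y_R\times(-2,-1),\qquad L_R:=Y_R\times[-1,0],\qquad T_R:=Y_R\times(0,1).$$
The Griffith energy of the adhesive in a Borel set $B$ is
$$F(v,B):=\int_BW_b(e(v))\dd y+\kappa_b\HH^2(J_v\cap B).$$
For $\xi\in\R^3$, let $\A_R(\xi)$ be the set of $v\in GSBD^2(C_R)$ with $v=0$ a.e.\ in $S_R$ and $v=\xi$ a.e.\ in $T_R$. The lateral faces are left free. For $p\in\R^2$ we define
\begin{equation}\label{eq:cell}
g_R(p):=\frac1{R^2}\inf\big\{F(v,C_R): t\in\R,\ v\in\A_R((p,t))\big\},\qquad g(p):=\sup_{R\ge1}g_R(p).
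\end{equation}
The parameter $t$ is the vertical translation mentioned in the Introduction. We also set
$$W_{\rm el}(p):=\min_{t\in\R}W_b((p,t)\odot e_3),\qquad \ell(s):=\min\{1,\max\{0,1+s\}\}.$$

\begin{lemma}\label{lem:basic}
The function $g$ is Lipschitz continuous, and for all $R\ge1$,
$$0\le g\le\min\{W_{\rm el},\kappa_b\},\qquad g-\frac{2\kappa_b}{R}\le g_R\le g.$$
\end{lemma}

\begin{proof}
The competitors $\ell(y_3)\xi$ and $\chi_{T_R}\xi$ give $g_R\le\min\{W_{\rm el},\kappa_b\}$. Adding $\ell(y_3)(q-p,0)$ to a competitor and using Minkowski's inequality, we get $\sqrt{g_R(q)}\le\sqrt{g_R(p)}+C|q-p|$, with $C$ independent of $R$. Since $g_R\le\kappa_b$, the functions $g_R$ are uniformly Lipschitz, and so $g$ is Lipschitz.

For $R'\ge R$, the cell $C_{R'}$ contains $\lfloor R'/R\rfloor^2$ disjoint horizontal translates of $C_R$. Therefore $(R')^2g_{R'}\ge\lfloor R'/R\rfloor^2R^2g_R$, which shows that $g_{R'}\to g$ as $R'\to\infty$. On the other hand, extend a competitor on $C_R$ periodically in $y'$. New jumps appear only on the lateral faces of the translates of $L_R$, and their area is at most $2R$ per cell. Thus $g_{NR}\le g_R+2\kappa_b/R$ for every integer $N\ge 1$, and we let $N\to\infty$.
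\end{proof}

The next lemma allows the boundary condition in $T_R$ to hold only in the limit. No convergence of the vertical component is assumed in its second part.

\begin{lemma}\label{lem:lsc}
Let $R\ge1$, and let $v_k\in GSBD^2(C_R)$ vanish a.e.\ in $S_R$.
\begin{enumerate}[(a)]
\item If $|v_k|\to\infty$ in measure in $T_R$, then $\liminf_kF(v_k,C_R)\ge\kappa_bR^2$.
\item If $F(v_k,T_R)\to0$ and the horizontal components $v_k'$ converge in measure in $T_R$ to a constant $p\in\R^2$, then $\liminf_kF(v_k,C_R)\ge R^2g_R(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $F(v_k,C_R)$ has a finite limit. Let $A$ and $v$ be given by Theorem \ref{thm:CC}. Then $|A\cap S_R|=0$, $v=0$ in $S_R$, and
\begin{equation}\label{eq:lsccell}
\int_{C_R}W_b(e(v))\dd y+\kappa_b\HH^2(J_v\cup\partial^*A)\le\lim_{k\to\infty}F(v_k,C_R).
\end{equation}
If $|T_R\setminus A|=0$, then $\chi_A$ passes from $0$ to $1$ along almost every vertical line. Hence $\HH^2(\partial^*A)\ge R^2$, and the limit in \eqref{eq:lsccell} is at least $\kappa_bR^2$. This proves (a).

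In case (b), lower semicontinuity in $T_R$ gives $\HH^2((J_v\cup\partial^*A)\cap T_R)=0$ and $e(v)=0$ in $T_R$. As $T_R$ is connected, either $|T_R\setminus A|=0$ or $|T_R\cap A|=0$. In the first case we conclude as above, because $g_R\le\kappa_b$. In the second, $v'=p$ in $T_R$. By (P1), for any unit vector $n$ with $n_3\ne0$, the function $v\cdot n=p\cdot n'+v_3n_3$ is constant on almost every segment of $T_R$ parallel to $n$. Using three independent such directions, we find that $v_3$ is equal to a constant $t$ in $T_R$. So $v\in\A_R((p,t))$, and \eqref{eq:lsccell} gives the claim.
\end{proof}

\subsection{The isotropic case}

We first record the information carried by the lines which cross the slab without meeting a crack.

\begin{lemma}\label{lem:slice}
Let $v\in\A_R(\xi)$, and let $n$ be a unit vector with $c:=n\cdot e_3>0$. There is a measurable set $G\subset L_R$ such that
\begin{align}
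\int_Ge(v)n\cdot n\dd y&=c\,(\xi\cdot n)\,|G|,\label{eq:slice1}\\
c\,(R^2-|G|)&\le\int_{J_v}|\nu_v\cdot n|\dd\HH^2+2R.\label{eq:slice2}
\end{align}
\end{lemma}

\begin{proof}
For $z\in Y_R$ let $I_z:=\{(z,-1)+sn:0\le s\le1/c\}$. This segment lies in $L_R$ exactly when $z$ belongs to $D_0:=Y_R\cap(Y_R-n'/c)$, and $|D_0|\ge R^2-2R/c$. Let $D$ be the set of $z\in D_0$ with $I_z\cap J_v=\emptyset$. Orthogonal projection onto $n^\perp$ multiplies horizontal areas by $c$, so (P1) gives
$$c\,|D_0\setminus D|\le\int_{J_v}|\nu_v\cdot n|\dd\HH^2.$$
Put $G:=\bigcup_{z\in D}I_z$. The map $(z,s)\mapsto(z,-1)+sn$ has Jacobian $c$. Thus $|G|=|D|$, and \eqref{eq:slice2} follows.

For a.e.\ $z\in D$, the slice $s\mapsto v((z,-1)+sn)\cdot n$ is $SBV$ in a neighborhood of $[0,1/c]$ and has no jump in this closed interval. It equals $0$ for $s<0$ and $\xi\cdot n$ for $s>1/c$. Hence the integral of $e(v)n\cdot n$ along $I_z$ is $\xi\cdot n$. Integrating over $D$ we obtain \eqref{eq:slice1}.
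\end{proof}

The following estimate is the key to the conjecture.

\begin{proposition}\label{prop:key}
Let $a>0$ be such that $W_b(M)\ge a|M|^2$ for all $M\in\Ms$. Then, for all $R\ge1$, $\xi\in\R^3$ and $v\in\A_R(\xi)$,
$$F(v,C_R)\ge(R^2-3R)\min\Big\{\frac a2|\xi|^2,\ \kappa_b\Big\}.$$
\end{proposition}

\begin{proof}
We may assume $\xi\neq0$. Take a two-dimensional subspace containing $\xi$ and $e_3$, and its orthonormal basis $n_1,n_2$ such that $\xi=|\xi|(n_1+n_2)/\sqrt2$. After changing the sign of $n_i$ if necessary, we have $c_i:=n_i\cdot e_3\ge0$, and
$$(\xi\cdot n_1)^2=(\xi\cdot n_2)^2=\tfrac12|\xi|^2,\qquad c_1^2+c_2^2=1.$$
For every $M\in\Ms$ and every unit vector $\nu$, orthonormality and the Cauchy--Schwarz inequality give
$$|M|^2\ge(Mn_1\cdot n_1)^2+(Mn_2\cdot n_2)^2,\qquad 1\ge c_1|\nu\cdot n_1|+c_2|\nu\cdot n_2|.$$
Let $\theta:=\min\{\frac a2|\xi|^2,\kappa_b\}$. It follows that $F(v,C_R)\ge F_1+F_2$, where
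$$F_i:=a\int_{C_R}(e(v)n_i\cdot n_i)^2\dd y+\theta c_i\int_{J_v}|\nu_v\cdot n_i|\dd\HH^2.$$
Suppose $c_i>0$, and let $G_i$ be the set of Lemma \ref{lem:slice} for the direction $n_i$. By \eqref{eq:slice1} and the Cauchy--Schwarz inequality, the first term of $F_i$ is at least $ac_i^2(\xi\cdot n_i)^2|G_i|\ge\theta c_i^2|G_i|$. By \eqref{eq:slice2}, the second one is at least $\theta c_i^2(R^2-|G_i|)-2\theta c_iR$. Therefore
$$F_i\ge\theta\,(c_i^2R^2-2c_iR),$$
and this is also true if $c_i=0$. We add the two inequalities and use $c_1+c_2\le\sqrt2$.
\end{proof}

\begin{theorem}\label{thm:iso}
If $W_b$ is given by \eqref{eq:iso} with $\lambda_b\ge0$ and $\mu_b>0$, then
$$g(p)=\min\Big\{\frac{\mu_b}{2}|p|^2,\ \kappa_b\Big\}\quad\text{for all }p\in\R^2.$$
\end{theorem}

\begin{proof}
Since $W_b((p,0)\odot e_3)=\frac{\mu_b}2|p|^2$, the inequality ``$\le$'' is contained in Lemma \ref{lem:basic}. For the opposite one, apply Proposition \ref{prop:key} with $a=\mu_b$, note that $|(p,t)|\ge|p|$ for all $t$, and let $R\to\infty$.
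\end{proof}

\subsection{The general case}

For any elasticity tensor, the Winkler law is exact at small loads and the Griffith law is exact at large loads.

\begin{proposition}\label{prop:general}
There are $0<r_0\le r_\infty$, depending only on $W_b$ and $\kappa_b$, such that $g(p)=W_{\rm el}(p)$ for $|p|\le r_0$ and $g(p)=\kappa_b$ for $|p|\ge r_\infty$.
\end{proposition}

\begin{proof}
Let $a$ be as in Proposition \ref{prop:key} and $r_\infty:=\sqrt{2\kappa_b/a}$. If $|\xi|\ge r_\infty$, then
\begin{equation}\label{eq:large}
F(v,C_R)\ge\kappa_b(R^2-3R)\quad\text{for all }v\in\A_R(\xi).
\end{equation}
Together with Lemma \ref{lem:basic}, this proves the second assertion.

Now let $\xi=(p,t)$ with $|\xi|\le r_\infty$, and let $v\in\A_R(\xi)$. We use the principle of complementary energy. Let $t_p$ be optimal in the definition of $W_{\rm el}(p)$, let $\sigma:=DW_b((p,t_p)\odot e_3)$, and let $W_b^*$ be the convex conjugate of $W_b$. Optimality means $\sigma_{33}=0$, so that
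$$\sigma:(\xi\odot e_3)=2W_{\rm el}(p),\qquad W_b^*(\sigma)=W_{\rm el}(p).$$
Fix unit vectors $n_1,\dots,n_6$, with $c_j:=n_j\cdot e_3>0$, such that the matrices $n_j\otimes n_j$ form a basis of $\Ms$. Then $\sigma=\sum_j\sigma_jn_j\otimes n_j$ with $|\sigma_j|\le C|p|$. Let $G_j$ be the sets of Lemma \ref{lem:slice}, and define
$$\tilde\sigma:=\sum_j\sigma_j\chi_{G_j}n_j\otimes n_j,\qquad m:=\sum_j(R^2-|G_j|).$$
By \eqref{eq:slice2}, $m\le C(\HH^2(J_v)+R)$. By \eqref{eq:slice1},
$$\int_{L_R}\tilde\sigma:e(v)\dd y=\sum_j\sigma_jc_j(\xi\cdot n_j)|G_j|\ge2R^2W_{\rm el}(p)-C|p||\xi|m.$$
Moreover $|\tilde\sigma|\le C|p|$, and $\tilde\sigma=\sigma$ in $L_R$ outside a set of measure at most $m$. Thus $\int_{L_R}W_b^*(\tilde\sigma)\dd y\le R^2W_{\rm el}(p)+C|p|^2m$. Fenchel's inequality and $|p|\le|\xi|\le r_\infty$ now yield
$$F(v,C_R)\ge R^2W_{\rm el}(p)-C_0|p|(\HH^2(J_v)+R)+\kappa_b\HH^2(J_v),$$
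with $C_0$ depending only on $W_b$ and $\kappa_b$. Choose $r_0\le r_\infty$ so that $C_0r_0\le\kappa_b$ and $W_{\rm el}(p)\le\kappa_b$ for $|p|\le r_0$. For such $p$, the last estimate and \eqref{eq:large} cover all values of $t$ and give $g_R(p)\ge W_{\rm el}(p)-3\kappa_b/R$. It remains to let $R\to\infty$ and recall Lemma \ref{lem:basic}.
\end{proof}

The microstructure of \cite[Example 6.3]{BH} lowers the elastic energy of the layer by means of vertical cracks. Theorem \ref{thm:iso} shows that, for $\lambda_b\ge0$, these cracks never pay for themselves. In an anisotropic layer they can.

\begin{example}\label{ex:aniso}
For $\delta>0$ let $g^\delta$ be the function \eqref{eq:cell} associated with
$$W_b(M)=2\mu_bM_{\alpha3}M_{\alpha3}+\delta(M_{\alpha\beta}M_{\alpha\beta}+M_{33}^2).$$
Here $W_{\rm el}(p)=\frac{\mu_b}2|p|^2$ for every $\delta$. Let $\psi\in C_c^\infty(-1,0)$, and let $y_0'$ be the center of $Y_R$. The field
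$$v(y):=\big(\ell(y_3)p,\ -\psi(y_3)\,p\cdot(y'-y_0')\big)$$
belongs to $\A_R((p,0))$. Hence, by Lemma \ref{lem:basic},
$$g^\delta(p)\le\frac{2\kappa_b}{R}+\frac{\mu_b|p|^2}{2}\int_{-1}^0(1-\psi)^2\dd s+\frac{\delta R^2|p|^2}{12}\int_{-1}^0\Big(\frac{d\psi}{ds}\Big)^2\dd s.$$
Letting $\delta\to0$, and then $R\to\infty$ and $\psi\to1$ in $L^2$, we find that $g^\delta(p)\to0$. So for each $p\neq0$ we have $g^\delta(p)<\min\{W_{\rm el}(p),\kappa_b\}$ when $\delta$ is small.
\end{example}

\section{Transverse cracks in the film}\label{sec:5}

\noindent
The results of this section are essentially those of \cite{BH,AT}. We put them in the form needed later. The space of limit displacements is
$$\KL:=\big\{u\in GSBD^2(\Om_f): e_{\alpha3}(u)=e_{33}(u)=0\text{ a.e.},\ (\nu_u)_3=0\ \HH^2\text{-a.e.\ on }J_u\big\}.$$
We quote its description from \cite[Theorem 3.2]{AT}, which extends \cite[Proposition 5.2]{BH}. If $u\in\KL$, then $u_3$ is independent of $x_3$ and approximately differentiable a.e.\ in $\omega$, with $\nabla u_3\in GSBD^2(\omega)$. Moreover, there is $\bar u\in GSBD^2(\omega)$ such that
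\begin{equation}\label{eq:KL}
u'(x)=\bar u(x')+\big(\tfrac12-x_3\big)\nabla u_3(x'),\qquad J_u=(J_{\bar u}\cup J_{u_3}\cup J_{\nabla u_3})\times(0,1),
\end{equation}
up to negligible sets. An approximate gradient vanishes at the density points of a level set where it exists, so
\begin{equation}\label{eq:local}
\nabla u_3=0\quad\text{a.e.\ in }\{u_3=0\}.
\end{equation}

Let $W_f^0(M):=\min_{b\in\R^3}W_f(M+b\odot e_3)$. This quadratic form depends only on the entries $M_{\alpha\beta}$, and in the case \eqref{eq:iso} it equals $\frac{\lambda_f\mu_f}{\lambda_f+2\mu_f}M_{\alpha\alpha}M_{\beta\beta}+\mu_fM_{\alpha\beta}M_{\alpha\beta}$. For $u\in\KL$ we set
\begin{align*}
E_0^f(u)&:=\int_{\Om_f}W_f^0(e(u))\dd x+\kappa_f\HH^2(J_u)\\
&=\int_\omega\Big[W_f^0(e(\bar u))+\frac1{12}W_f^0(e(\nabla u_3))\Big]\dd x'+\kappa_f\HH^1(J_{\bar u}\cup J_{u_3}\cup J_{\nabla u_3}).
\end{align*}

\subsection{Compactness}

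Without an $L^\infty$ bound, parts of the film may drift to infinity. We give the limit the value $e_3$ there, so that these parts will be counted as delaminated.

\begin{proposition}\label{prop:film}
Let $\eps_k\to0$ and $(u_k)\subset GSBD^2(\Om_f)$ with $\sup_kE^f_{\eps_k}(u_k)<\infty$. There are a subsequence, a set $A\subset\omega$ of finite perimeter and $u\in\KL$ such that
\begin{equation}\label{eq:conv}
\begin{cases}
u_k\to u&\text{a.e.\ in }(\omega\setminus A)\times(0,1),\\
|u_k|\to\infty\text{ and }u=e_3&\text{a.e.\ in }A\times(0,1),
\end{cases}
\end{equation}
and $E_0^f(u)\le\liminf_kE^f_{\eps_k}(u_k)$.
\end{proposition}

\begin{proof}
Theorem \ref{thm:CC} applies in $\Om_f$ and provides a set $\hat A$ and a function $\hat u$. Let $u:=\hat u+\chi_{\hat A}e_3$ and $\Sigma:=J_{\hat u}\cup\partial^*\hat A$. Then $e(u)=e(\hat u)$, and $J_u\subset\Sigma$ up to a negligible set. The energy bound implies that $e_{\alpha3}(u_k)$ and $e_{33}(u_k)$ tend to $0$ in $L^2$, whence $e_{\alpha3}(u)=e_{33}(u)=0$.

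For fixed $\delta\in(0,1)$, apply \eqref{eq:CC} to the functions $(u_k',\delta^{-1}(u_k)_3)(x',x_3/\delta)$ on $\omega\times(0,\delta)$ and change variables back. Denoting by $\nu$ the normal to $\Sigma$, we obtain
$$\int_\Sigma|(\delta\nu',\nu_3)|\dd\HH^2\le\liminf_{k\to\infty}\int_{J_{u_k}}|(\delta\nu_{u_k}',(\nu_{u_k})_3)|\dd\HH^2\le\liminf_{k\to\infty}C(\delta+\eps_k)=C\delta.$$
Thus $\nu_3=0$ on $\Sigma$. This shows that $u\in\KL$ and that $D_3\chi_{\hat A}=0$, that is, $\hat A=A\times(0,1)$. Finally $W_f(e^{\eps_k}(u_k))\ge W_f^0(e(u_k))$, and $e(u)=0$ in $\hat A$. The energy inequality follows from the convexity of $W_f^0$ and from \eqref{eq:CC}.
\end{proof}

\subsection{Correctors}

A vertical translation of the film of order $\eps$, in the rescaled variables, can be prescribed at no cost.

\begin{lemma}\label{lem:corr}
Let $u\in\KL$, $\eta>0$ and $\tau\in C_c^\infty(\R^2)$. There are smooth fields $z_\eps:\R^3\to\R^3$ such that $z_\eps\to0$ uniformly in $\Om_f$, $z_\eps(x',0)=\eps\tau(x')e_3$, and
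$$\limsup_{\eps\to0}E^f_\eps(u+z_\eps)\le E_0^f(u)+\eta.$$
\end{lemma}

\begin{proof}
The minimizer in the definition of $W_f^0(M)$ is linear in $M$. By density, there is therefore $b\in C_c^\infty(\Om_f;\R^3)$ with $\int_{\Om_f}W_f(e(u)+b\odot e_3)\dd x\le\int_{\Om_f}W_f^0(e(u))\dd x+\eta$. Set
$$z_\eps(x):=\int_0^{x_3}(\eps b',\eps^2b_3)(x',s)\dd s+\eps\big(-x_3\nabla\tau(x'),\tau(x')\big).$$
Then $e^\eps(z_\eps)=b\odot e_3+O(\eps)$ uniformly in $\Om_f$. Since $u\in\KL$, we have $e^\eps(u)=e(u)$, and the surface energy of $u+z_\eps$ is $\kappa_f\HH^2(J_u)$.
\end{proof}

\section{Multifissuration: the complete system}\label{sec:6}

\noindent
With $g$ given by \eqref{eq:cell}, we define for $u\in\KL$
$$E_0^b(u):=\int_{\{x'\in\omega:\,u_3=0\}}g(\bar u-w)\dd x'+\kappa_b\big|\{x'\in\omega:u_3\neq0\}\big|,$$
and $\E_0(u):=E_0^f(u)+E_0^b(u)$. We set $\E_0=+\infty$ outside $\KL$, and $\E_\eps=+\infty$ outside $\A$.

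\begin{theorem}\label{thm:main}
Let $W_f,W_b$ be positive definite quadratic forms, $\kappa_f,\kappa_b>0$, $w\in H^1(\omega;\R^2)$, and $\eps_k\to0$.
\begin{enumerate}[(i)]
\item If $(u_k)\subset\A$ and $\sup_k\E_{\eps_k}(u_k)<\infty$, there are a subsequence, a set $A\subset\omega$ of finite perimeter and $u\in\KL$ such that \eqref{eq:conv} holds and
$$\E_0(u)\le\liminf_{k\to\infty}\E_{\eps_k}(u_k).$$
\item For every $u\in\KL$ there is $(u_k^*)\subset\A$ such that $\|u_k^*-u\|_{L^\infty(\Om_f)}\to0$ and
$$\limsup_{k\to\infty}\E_{\eps_k}(u_k^*)\le\E_0(u).$$
\end{enumerate}
Consequently, $\E_\eps$ $\Gamma$-converges to $\E_0$ with respect to convergence in measure in $\Om_f$, and $\inf\E_\eps\to\min\E_0$. If $\E_{\eps_k}(u_k)-\inf\E_{\eps_k}\to0$, the limit $u$ in {\rm(i)} minimizes $\E_0$.
\end{theorem}

Both parts rely on the following change of variables. Let $\hat x\in\omega$ be such that $\hat x+\eps Y_R\subset\omega$, and let $u$ and $v$ be related by
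\begin{equation}\label{eq:blow}
v(y)=(u',\eps^{-1}u_3)(\hat x+\eps y',y_3),\qquad y\in C_R.
\end{equation}
Then $e(v)=\eps\,e^\eps(u)$ at corresponding points. The volume element is $\dd y=\eps^{-2}\dd x$, and the area element on $J_v$ is $\eps^{-2}|(\eps\nu_u',(\nu_u)_3)|$ times that on $J_u$. Hence, for every interval $I\subset(-2,1)$,
\begin{equation}\label{eq:scale}
\eps^2F(v,Y_R\times I)=E^b_\eps\big(u,(\hat x+\eps Y_R)\times I\big).
\end{equation}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Take the subsequence, $A$ and $u$ from Proposition \ref{prop:film}. Extracting once more, we may assume that $E^b_{\eps_k}(u_k,\Om_b)$ converges to some $\Lambda$. It suffices to prove that $E_0^b(u)\le\Lambda$.

\medskip

{\bf Step 1. Averaging over cells.} Let $\tilde u_k:=u_k-(w,0)$, which vanishes in $\Om_s$. Since $\|\eps\,e^\eps((w,0))\|_{L^2(\Om)}\le C\eps$, inequality \eqref{eq:mink} gives $E^b_{\eps_k}(\tilde u_k,\Om_b)\to\Lambda$. The bound on $E^f_{\eps_k}(u_k)$ gives $E^b_{\eps_k}(\tilde u_k,\Om_f)\le C\eps_k$.

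Fix $R\ge1$ and an open set $\omega_0\Subset\omega$. For large $k$ and $x'\in\omega_0$, let $v_k^{x'}\in GSBD^2(C_R)$ be obtained from $\tilde u_k$ by \eqref{eq:blow}, with $\hat x=x'$ and $\eps=\eps_k$. It vanishes in $S_R$. Define
$$f_k(x'):=R^{-2}F(v_k^{x'},C_R),\qquad h_k(x'):=R^{-2}F(v_k^{x'},T_R).$$
By \eqref{eq:scale}, each of these is the mass that a finite Borel measure on $\omega$ gives to $x'+\eps_kY_R$, divided by the area of that square. In particular they are measurable, and Fubini's theorem yields
\begin{equation}\label{eq:average}
\int_{\omega_0}f_k\dd x'\le E^b_{\eps_k}(\tilde u_k,\Om)=\Lambda+o(1),\qquad\int_{\omega_0}h_k\dd x'\le C\eps_k.
\end{equation}
Along a subsequence, $h_k\to0$ a.e.\ in $\omega_0$.

\medskip

{\bf Step 2. The film at the scale of a cell.} Let $\Theta$ be a homeomorphism of $\R^3\cup\{\infty\}$ onto the unit sphere of $\R^4$. Set $\tilde u:=u-(w,0)$ in $(\omega\setminus A)\times(0,1)$ and $\tilde u:=\infty$ in $A\times(0,1)$. By \eqref{eq:conv}, $\Theta(\tilde u_k)\to\Theta(\tilde u)$ in $L^1(\Om_f)$. Therefore
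\begin{multline*}
\int_{\omega_0}\int_{T_R}\big|\Theta(\tilde u_k(x'+\eps_ky',y_3))-\Theta(\tilde u(x',y_3))\big|\dd y\dd x'
\le R^2\|\Theta(\tilde u_k)-\Theta(\tilde u)\|_{L^1(\Om_f)}\\
+R^2\sup_{|\zeta|\le2R\eps_k}\|\Theta(\tilde u(\cdot+(\zeta,0)))-\Theta(\tilde u)\|_{L^1(\omega_0\times(0,1))}\longrightarrow0,
\end{multline*}
by the continuity of translations in $L^1$. Along a further subsequence, we deduce that for a.e.\ $x'\in\omega_0$,
\begin{equation}\label{eq:unfold}
\tilde u_k(x'+\eps_ky',y_3)\to\tilde u(x',y_3)\quad\text{in measure with respect to }y\in T_R,
\end{equation}
as maps with values in $\R^3\cup\{\infty\}$.

\medskip

{\bf Step 3. Conclusion.} Consider a point $x'$ for which \eqref{eq:unfold} holds and $h_k(x')\to0$.

Suppose first that $u_3(x')\neq0$. If $x'\in A$, then $|v_k^{x'}|\to\infty$ in measure in $T_R$, because $|v_k^{x'}(y)|\ge|\tilde u_k(x'+\eps_ky',y_3)|$. If $x'\notin A$ the same is true, because $\eps_k(v_k^{x'})_3\to u_3(x')$ in measure in $T_R$. In both cases Lemma \ref{lem:lsc} (a) gives $\liminf_kf_k(x')\ge\kappa_b$.

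Suppose now that $u_3(x')=0$. For almost every such point we have $x'\notin A$ and, by \eqref{eq:local}, $\nabla u_3(x')=0$. By \eqref{eq:KL} and \eqref{eq:unfold}, the horizontal components of $v_k^{x'}$ converge in measure in $T_R$ to the constant $\bar u(x')-w(x')$. Lemmas \ref{lem:lsc} (b) and \ref{lem:basic} give
$$\liminf_{k\to\infty}f_k(x')\ge g(\bar u(x')-w(x'))-\frac{2\kappa_b}{R}.$$

From Fatou's lemma and \eqref{eq:average} we conclude that
$$\int_{\omega_0\cap\{u_3=0\}}g(\bar u-w)\dd x'+\kappa_b|\omega_0\cap\{u_3\ne0\}|\le\Lambda+\frac{2\kappa_b|\omega|}{R}.$$
Neither $u$ nor $\Lambda$ depends on the subsequences chosen in Steps 1 and 2. We may thus let $R\to\infty$ and $\omega_0\uparrow\omega$.
\end{proof}

\subsection{The upper bound}

We keep the displacement of the film essentially unchanged. In the layer we use a smooth approximation of it, and we let the interface crack wherever the two disagree.

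\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
Let $u\in\KL$, $Z:=\{x'\in\omega:u_3(x')=0\}$ and $p:=\bar u-w$. Fix $\eta\in(0,1)$ and put $R:=1/\eta$. In this proof, $C$ depends only on $W_b$, $\kappa_b$ and $|\omega|$.

\medskip

{\bf Step 1. Choice of the cells.} By (P3) and \eqref{eq:local}, there are $\varphi\in C^1(\R^2;\R^2)$ and a compact set $K\subset Z$ such that $|Z\setminus K|<\eta$, and $p=\varphi$ and $\nabla u_3=0$ on $K$. Apply Vitali's covering theorem to $K$ inside a slightly larger open set. We find finitely many pairwise disjoint closed squares $Q_j\subset\omega$, parallel to the axes, such that, denoting by $Q$ their union and by $p_j$ the value of $\varphi$ at the center of $Q_j$,
$$|K\setminus Q|+|Q\setminus K|<\eta,\qquad|\varphi-p_j|\le\eta\ \text{ on }Q_j.$$
Since $g$ is bounded and Lipschitz,
\begin{equation}\label{eq:riemann}
\sum_j|Q_j|\,g(p_j)\le\int_Zg(p)\dd x'+C\eta.
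\end{equation}
Choose $t_j\in\R$ and $v_j\in\A_R((p_j,t_j))$ with $F(v_j,C_R)\le R^2(g(p_j)+\eta)$, and extend $v_j$ periodically in $y'$. Take $\tau\in C_c^\infty(\R^2)$ equal to $t_j$ on each $Q_j$, and let $z_\eps$ be given by Lemma \ref{lem:corr}.

\medskip

{\bf Step 2. The bonding layer.} For $x\in\Om$ define $V_\eps^j(x):=(v_j',\eps(v_j)_3)(x'/\eps,x_3)$ and
$$U_\eps(x):=(w(x'),0)+\sum_j\chi_{Q_j}(x')\Big[V_\eps^j(x)+\ell(x_3)\big(\varphi(x')-p_j,0\big)\Big].$$
By (P2), $U_\eps\in\A$. Moreover,
\begin{equation}\label{eq:top}
U_\eps=(w+\varphi,\eps t_j)\quad\text{in }Q_j\times(0,1).
\end{equation}
The square $Q_j$ meets $(|Q_j|+o(1))(\eps R)^{-2}$ periods of $V_\eps^j$. By \eqref{eq:scale}, each period, taken with two of its lateral faces, carries an energy of at most $\eps^2(F(v_j,C_R)+2\kappa_bR)$. Hence
$$\limsup_{\eps\to0}E^b_\eps(V_\eps^j,Q_j\times[-1,0])\le|Q_j|\,(g(p_j)+C\eta).$$
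The difference $U_\eps-V_\eps^j$ is of class $H^1$ above the interior of $Q_j$, and
$$\eps\,e^\eps(U_\eps-V_\eps^j)\to(\varphi-p_j,0)\odot e_3\quad\text{in }L^2(Q_j\times(-1,0)).$$
The norm of this limit is at most $\eta$ at every point. The surfaces $\partial Q_j\times[-1,0]$ contribute $O(\eps)$ to the energy, and the region $(\omega\setminus Q)\times[-1,0]$ contributes $O(\eps^2)$. Using \eqref{eq:mink}, $g\le\kappa_b$ and \eqref{eq:riemann}, we obtain
\begin{equation}\label{eq:Ueps}
\limsup_{\eps\to0}E^b_\eps(U_\eps,\Om_b)\le\int_Zg(p)\dd x'+C\eta.
\end{equation}

\medskip

{\bf Step 3. Gluing.} Set
$$u_\eps:=\begin{cases}u+z_\eps&\text{in }\Om_f,\\ U_\eps&\text{in }\Om_b\cup\Om_s.\end{cases}$$
Then $u_\eps\in\A$ by (P2), and $\|u_\eps-u\|_{L^\infty(\Om_f)}\to0$. Measurable functions are approximately continuous a.e., so \eqref{eq:KL} shows that the trace of $u$ on $\omega\times\{0\}$ is $(\bar u+\frac12\nabla u_3,u_3)$. At almost every point of $(K\cap Q_j)\times\{0\}$, the upper trace of $u_\eps$ is therefore $(w+\varphi,\eps t_j)$, which is also that of $U_\eps$ by \eqref{eq:top}. Thus, up to an $\HH^2$-negligible set,
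$$J_{u_\eps}\cap\Om_b\subset(J_{U_\eps}\cap\Om_b)\cup\big[(\omega\setminus(K\cap Q))\times\{0\}\big].$$
It follows that
$$E^b_\eps(u_\eps,\Om_b)\le E^b_\eps(U_\eps,\Om_b)+\kappa_b(|\omega\setminus Z|+2\eta).$$
Together with \eqref{eq:Ueps} and Lemma \ref{lem:corr}, this gives $\limsup_{\eps\to0}\E_\eps(u_\eps)\le\E_0(u)+C\eta$. A diagonal argument as $\eta\to0$ produces the sequence $(u_k^*)$.
\end{proof}

\subsection{Convergence of minima and the conjecture}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Let $u_k\to u$ in measure in $\Om_f$, with $\liminf_k\E_{\eps_k}(u_k)<\infty$. Apply (i) to a subsequence realizing this lower limit. The set $A$ must be negligible, so we get the $\Gamma$-$\liminf$ inequality. Part (ii) is the $\Gamma$-$\limsup$ inequality, and it also gives $\limsup_k\inf\E_{\eps_k}\le\inf\E_0<\infty$. Any sequence of almost minimizers thus has bounded energy, and (i) yields, along a subsequence,
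$$\inf\E_0\le\E_0(u)\le\liminf_{k\to\infty}\,\inf\E_{\eps_k}\le\limsup_{k\to\infty}\,\inf\E_{\eps_k}\le\inf\E_0.$$
Since the sequence $\eps_k$ is arbitrary, the remaining assertions follow.
\end{proof}

\begin{corollary}\label{cor:conj}
Let $W_b$ be given by \eqref{eq:iso} with $\lambda_b\ge0$ and $\mu_b>0$. Then, for $u\in\KL$,
$$\E_0(u)=E_0^f(u)+\frac{\mu_b}{2}\int_{\omega\setminus\Delta}|\bar u-w|^2\dd x'+\kappa_b|\Delta|,$$
where $\Delta:=\{|\bar u-w|>\sqrt{2\kappa_b/\mu_b}\}\cup\{u_3\neq0\}$. In particular, Conjecture 6.1 of \cite{BH} holds for such layers. Moreover, with $E$ given by \eqref{eq:model},
$$\lim_{\eps\to0}\,\inf\E_\eps=\min\big\{E(\bar u,J_{\bar u},\Delta):\bar u\in GSBD^2(\omega),\ \Delta\subset\omega\text{ measurable}\big\}.$$
\end{corollary}

\begin{proof}
The formula for $\E_0$ is a consequence of Theorem \ref{thm:iso}.

The conjecture is the $\Gamma$-$\liminf$ inequality for $w=0$ and isotropic $W_f$, along sequences of $SBD$ displacements which are uniformly bounded in the film and converge in $L^2(\Om_f)$. If such a sequence has bounded energy, it lies in $\A$, and its limit belongs to the class $\A_{KL}$ of \cite{BH} by \cite[Propositions 5.1 and 5.2]{BH}. On that class the conjectured functional is the one displayed above, so Theorem \ref{thm:main} gives the inequality.

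Finally, $(\bar u,0)\in\KL$ for every $\bar u\in GSBD^2(\omega)$, and $\E_0((\bar u,0))=\min_\Delta E(\bar u,J_{\bar u},\Delta)$. For $u\in\KL$ we have $\E_0((\bar u,0))\le\E_0(u)$, by the second expression for $E_0^f$ and the bound $g\le\kappa_b$. The minimum of $\E_0$ is thus attained at a planar displacement, and the last assertion follows from Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} S. Almi, E. Tasso, \emph{Brittle fracture in linearly elastic plates}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{153} (2023), 68--103; arXiv:2006.09150.

\bibitem{BH} J.-F. Babadjian, D. Henao, \emph{Reduced models for linearly elastic thin films allowing for fracture, debonding or delamination}, Interfaces Free Bound. \textbf{18} (2016), 545--578; arXiv:1509.03432.

\bibitem{BDRT} G. Bonfanti, E. Davoli, R. Rossi, M. Thomas, \emph{From damage to delamination via evolutionary Gamma-convergence in a rate-independent quasibrittle regime}, arXiv:2606.29003.

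\bibitem{CCS} F. Cagnetti, A. Chambolle, L. Scardia, \emph{Korn and Poincar\'e-Korn inequalities for functions with a small jump set}, Math. Ann. \textbf{383} (2022), 1179--1216.

\bibitem{CC} A. Chambolle, V. Crismale, \emph{Compactness and lower semicontinuity in $GSBD$}, J. Eur. Math. Soc. \textbf{23} (2021), 701--719.

\bibitem{CDG} D. Cioranescu, A. Damlamian, G. Griso, \emph{Periodic unfolding and homogenization}, C. R. Math. Acad. Sci. Paris \textbf{335} (2002), 99--104.

\bibitem{DM} G. Dal Maso, \emph{Generalised functions of bounded deformation}, J. Eur. Math. Soc. \textbf{15} (2013), 1943--1997.

\bibitem{Fe} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{FM} G. A. Francfort, J.-J. Marigo, \emph{Revisiting brittle fracture as an energy minimization problem}, J. Mech. Phys. Solids \textbf{46} (1998), 1319--1342.

\bibitem{FS} M. Friedrich, B. Schmidt, \emph{On a discrete-to-continuum convergence result for a two dimensional brittle material in the small displacement regime}, Netw. Heterog. Media \textbf{10} (2015), 321--342.

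\bibitem{GG} J. Ginster, P. Gladbach, \emph{The Euler-Bernoulli limit of thin brittle linearized elastic beams}, arXiv:2111.09706.

\bibitem{LBBBHM} A. A. Le\'on Baldelli, J.-F. Babadjian, B. Bourdin, D. Henao, C. Maurini, \emph{A variational model for fracture and debonding of thin films under in-plane loadings}, J. Mech. Phys. Solids \textbf{70} (2014), 320--348.

\bibitem{LBB} A. A. Le\'on Baldelli, B. Bourdin, \emph{On the asymptotic derivation of Winkler-type energies from 3D elasticity}, J. Elasticity \textbf{121} (2015), 275--301.

\bibitem{LBBMM} A. A. Le\'on Baldelli, B. Bourdin, J.-J. Marigo, C. Maurini, \emph{Fracture and debonding of a thin film on a stiff substrate: analytical and numerical solutions of a one-dimensional variational model}, Contin. Mech. Thermodyn. \textbf{25} (2013), 243--268.

\bibitem{MRT} A. Mielke, T. Roub\'{\i}\v{c}ek, M. Thomas, \emph{From damage to delamination in nonlinearly elastic materials at small strains}, J. Elasticity \textbf{109} (2012), 235--273.

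\bibitem{XH} Z. C. Xia, J. W. Hutchinson, \emph{Crack patterns in thin films}, J. Mech. Phys. Solids \textbf{48} (2000), 1107--1131.

\end{thebibliography}

\end{document}
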